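# Relations among arbitrary conditional probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morton found a universal Gröbner basis for the homogeneous relations among conditional probabilities of single outcomes. We treat any finite list of conditional probabilities of arbitrary events, in any linear model. Explicit determinants form the unique minimal universal Gröbner basis and a tropical basis, and the chordless ones generate the ideal. More generally, we prove that every multi-affine universal Gröbner basis is a tropical basis. We also show that the space of compatible values is always contractible, and that it is a ball exactly when all fibres of the conditioning map have the same dimension.

## 1. Introduction

Let $p$ be a distribution on a finite set $\Omega$. Besag [Be] drew attention to the consistency conditions among conditional probabilities
$$P(A_e\mid B_e)=p(A_e\cap B_e)/p(B_e),\qquad e\in E.$$
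These are ratios of linear forms in $p$.

### Known results

**Relations.** Morton [Mo], extending Slavković and Sullivant [SS], treats the lists $(p_{i|H})_{i\in H\in\mathscr E}$, with each conditional distribution taken up to scale. His ideal is the kernel of $p_{i|H}\mapsto p_i/s_H$, where the $s_H$ are new variables. His main theorem says that the cycles of the incidence graph give a universal Gröbner basis, and that the induced cycles generate the ideal.

General linear numerators give multiview ideals [AST, Li, CDG2, DKT]. The strongest explicit result I know is that of Berget and Fink [BF, Theorem B]. They give a determinantal universal Gröbner basis for ratios $a_e(p)/b_e(q)$ whose numerators and denominators use *disjoint* sets of variables. Actual conditional probabilities do not have this form.

Huang and Larson [HL] give a general criterion for multi-affine polynomials (degree at most one in each variable) to form a universal Gröbner basis.

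**Tropical bases.** Given a valuation $v$, let $\operatorname{Trop}(\sum c_\alpha x^\alpha)$ be the set of $w\in\mathbb R^E$ at which $\min_\alpha(v(c_\alpha)+\alpha\cdot w)$ is attained at least twice. A generating set $G$ of an ideal $I$ is a *tropical basis* if
$$\bigcap_{g\in G}\operatorname{Trop}(g)=\bigcap_{0\ne g\in I}\operatorname{Trop}(g).$$
Circuits of linear ideals [BJSST] and maximal minors [DSS] are tropical bases. A universal Gröbner basis need not be one [BJSST].

**Topology.** For Morton's lists, the space of conditional probabilities is homeomorphic to a generalized permutohedron [Ma, Mo]. For arbitrary lists, Biazzo and Gilio proved that it is connected; see [BG].

### New results

Let $V$ be a finite-dimensional space of linear forms over an infinite field $k$. For $e$ in a finite set $E$, let $r_e=a_e/b_e$ with $a_e,b_e\in V$ and $b_e\neq0$. Let $I\subset k[x_e:e\in E]$ be the prime ideal of relations among the $r_e$.

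Put $V_T=\operatorname{span}\{a_e,b_e:e\in T\}$. A *circuit* is a minimal nonempty set $C\subseteq E$ with $\dim V_C\le |C|$. Minimality forces $\dim V_C=|C|$, so up to a scalar we can define
$$f_C=\det\,(a_e-x_eb_e)_{e\in C},$$
computed in a basis of $V_C$.

Fix a linear order on $E$. Call $e\notin C$ a *chord* of $C$ if

- $r_e$ is nonconstant and $a_e,b_e\in V_C$, and
- $e<c$ for every $c\in C$ such that $C-c+e$ is a circuit.

**Theorem 1.**

(a) *The $f_C$ form a universal Gröbner basis of $I$. Every universal Gröbner basis of $I$ contains a nonzero scalar multiple of each $f_C$.*

(b) *The $f_C$ form a tropical basis, for every real valuation of $k$.*

(c) *The $f_C$ with $C$ chordless generate $I$.*

For $r_{i|H}=p_i/s_H$, the number $\dim V_T$ counts the vertices covered by the edge set $T$. Circuits are then cycles, $f_C$ is the cycle binomial, and chords are the usual chords. So (a) and (c) contain both halves of Morton's theorem.

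Part (a) removes the disjointness hypothesis of [BF]; its proof uses the criterion of [HL]. To my knowledge, (b) and (c) are new even in the setting of [BF]. Part (b) comes from a general theorem, which applies to every ideal covered by the Huang–Larson criterion.

**Theorem 2.** *Over an infinite valued field, every universal Gröbner basis consisting of multi-affine polynomials is a tropical basis.*

Degree two in each variable would not suffice. In the example of [BJSST], the ideal $(x+y+z,\,xyz)$ has the universal Gröbner basis $x+y+z$, $xy(x+y)$, $xz(x+z)$, $yz(y+z)$, which is not a tropical basis.

Now take $k=\mathbb R$. Let $K$ be a nonempty convex semialgebraic set, open in its affine hull, on which every $b_e$ is positive and $r=(r_e)$ is bounded. Put
$$M=r(K),\qquad \Pi=\overline M\subset\mathbb R^E.$$
For conditional probabilities on the open simplex, $\Pi$ is the set of coherent assessments in de Finetti's sense. A *box* is a product of intervals.

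**Theorem 3.**

(a) *$\Pi$ is contractible, and so is every nonempty intersection of $\Pi$ with a closed box.*

(b) *The following are equivalent:*

1. *All nonempty fibres of $r:K\to\mathbb R^E$ have the same dimension.*
2. *$(\Pi,M)$ is semialgebraically homeomorphic to $([0,1]^n,(0,1)^n)$ for some $n$.*
3. *$\Pi$ is a topological manifold with boundary.*

In particular, **every list that determines the positive joint distribution gives a ball of dimension $|\Omega|-1$**. Morton's lists also satisfy condition 1, because $p$ and $p'$ lie in the same fibre exactly when $p/p'$ is constant on each $H\in\mathscr E$. Unlike his moment map, our homeomorphism is not explicit.

**Example.** For two logically independent events, let
$$x=P(A\mid B),\quad y=P(A\mid B^c),\quad z=P(A),\quad w=P(B\mid A).$$
The list $(x,y,z)$ has no relations. Its space $\Pi$ consists of the two tetrahedra $x\le z\le y$ and $y\le z\le x$ in the unit cube, which meet in an edge. It is not a ball.

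The list $(x,y,z,w)$ is a circuit, with $f_C=wz(x-y)-x(z-y)$. It determines $p$, so its space is a $3$-ball. The ball theorem for monotone cells [BGV] does not apply here, because the projection to $(x,y,z)$ has three-dimensional image but is not injective.

## 2. Multi-affine Gröbner bases

Let $S=k[x_e,y_e:e\in E]$, graded by $\deg x_e=\deg y_e=1_e\in\mathbb Z^E$. Write $1_T=\sum_{e\in T}1_e$ and $x^T=\prod_{e\in T}x_e$. A *choice of coordinates* is a choice of basis $x_e,y_e$ in each $S_{1_e}$.

Take finitely many nonzero forms, each of some degree $1_T$. As $k$ is infinite, there is a point $\xi\in(\mathbb P^1)^E$ at which none vanishes. Choose coordinates with every $\xi_e=(1:0)$, and a term order with $x_e>y_e$. Then each of our forms of degree $1_T$ has leading monomial $x^T$. Call such coordinates *adapted*. If $0\ne z\in S_{1_e}$ divides none of the forms, we can choose adapted coordinates with $y_e=z$.

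For a simplicial complex $\Delta$ on $E$, possibly void, put $J_\Delta=(x^T:T\notin\Delta)$. A multigraded ideal $J$ has *type $\Delta$* if it has the Hilbert function of $J_\Delta$. For each minimal nonface $C$, the space $J_{1_C}$ is then spanned by a single form $F_C$. We call these the *basic forms* of $J$.

Parts (a) and (b) of the next lemma are in the spirit of the theory of Cartwright–Sturmfels ideals [CDG1].

**Lemma 4.** *Let $J$ have type $\Delta$.*

(a) *The basic forms are a Gröbner basis for all coordinates and all term orders.*

(b) *Let $0\neq z\in S_{1_e}$. Put $G_C=F_C/z$ if $z\mid F_C$, and $G_C=F_C$ otherwise. Then $J:z$ is generated by the $G_C$ and has type $\Delta'$ for some $\Delta'$.*

(c) *If $J$ contains a monomial, then some basic form is a scalar multiple of a monomial.*

*Proof.* (a) Let $N=(\operatorname{in}F_C)\subseteq\operatorname{in}J$. In coordinates adapted to the generators of $N$, we have $\operatorname{in}N\supseteq J_\Delta$. Hence $\dim N_d\ge\dim J_d$ in every degree $d$, and $N=\operatorname{in}J$.

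(b) No $G_C$ is divisible by $z$, so choose coordinates adapted to them with $y_e=z$. Each $\operatorname{in}G_C$ is a squarefree monomial in the $x$'s, and $\operatorname{in}F_C$ equals $\operatorname{in}G_C$ or $y_e\operatorname{in}G_C$. By (a),
$$(\operatorname{in}G_C)\subseteq\operatorname{in}(J:y_e)\subseteq(\operatorname{in}J):y_e=(\operatorname{in}G_C).$$
Both claims follow.

(c) Induct on the degree of the monomial $m\in J$. If $m=1$, the only basic form is a constant.

Otherwise write $m=zm'$ with $z$ a variable. Then $m'\in J:z$, so by induction some basic form $F'$ of $J:z$ is a monomial, up to a scalar. The ideal $J:z$ is one-dimensional in degree $\deg F'$ and zero in all smaller degrees. So $F'$ is proportional to one of its generators $G_C$, and then $F_C$ is a monomial up to a scalar. ∎

For any proper ideal $I\subset k[x]$, put $\Delta(I)=\{T:I\cap k[x_T]=0\}$. Let $I^h\subset S$ be the homogenization of $I$ in each variable separately. The next statement is the criterion of [HL, Theorem 2.7]. We include a proof because we also need the Hilbert function.

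**Lemma 5.** *Suppose that for each minimal nonface $C$ of $\Delta=\Delta(I)$ there is a nonzero multi-affine $f_C\in I\cap k[x_C]$. Then $I^h$ has type $\Delta$, with basic forms $f_C^h$, and the $f_C$ are a universal Gröbner basis of $I$.*

*Proof.* By minimality of $C$, the form $f_C^h$ has degree $1_C$. In adapted coordinates, therefore, $J_\Delta\subseteq\operatorname{in}I^h$.

Suppose the inclusion is strict. Then $x^\alpha y^\beta\in\operatorname{in}I^h$ for some $\alpha$ supported in a facet $B$ of $\Delta$. For large $t$, let $d_e=t$ for $e\in B$ and $d_e=\beta_e$ otherwise.

Consider a monomial $x^\gamma y^{d-\gamma}\notin\operatorname{in}I^h$. Its $x$-support lies in $\Delta$. If $\alpha_e<\gamma_e\le t-\beta_e$ for all $e\in B$, then that support equals $B$ and $x^\alpha y^\beta$ divides the monomial, which is impossible. Counting the remaining $\gamma$ gives
$$\dim(S/I^h)_d=O(t^{|B|-1}).$$
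But $I\cap k[x_B]=0$ gives $\dim(S/I^h)_d\ge(t+1)^{|B|}$, a contradiction. So $I^h$ has type $\Delta$.

Return to the original coordinates. Extend a term order on $k[x]$ to $S$ by comparing $x$-parts first, apply Lemma 4(a), and set every $y_e=1$. ∎

**Proof of Theorem 2.** Let $G$ be a multi-affine universal Gröbner basis of an ideal $I$, which we may assume proper. By elimination, $G$ contains a nonzero $f_C\in k[x_C]$ for each minimal nonface $C$ of $\Delta=\Delta(I)$. So $J=I^h$ has type $\Delta$.

Suppose $w\notin\operatorname{Trop}(g)$ for some nonzero $g\in I$. Extend the valued field so that its residue field $\kappa$ is infinite and its value group contains all $w_e$. Rescale the variables so that $w=0$. These operations preserve the type of $J$.

Let $R$ be the valuation ring, and let $\bar J$ be the image of $J\cap R[x,y]$ in $\kappa[x,y]$. In each degree $d$, the quotient of $R[x,y]_d$ by $J\cap R[x,y]_d$ is finitely generated and torsion-free, hence free. Thus $\bar J$ has the Hilbert function of $J$, and so has type $\Delta$. Its basic forms are the reductions of the $f_C^h$, scaled so that their least coefficient valuation is zero.

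After the same scaling, $g^h$ reduces to a single term. By Lemma 4(c), so does some $f_C^h$. This says that $w\notin\operatorname{Trop}(f_C)$. ∎

The next lemma replaces the splitting of a cycle along a chord.

**Lemma 6.** *In Lemma 5, assume that $I$ is prime. Let $C$ and $D$ be minimal nonfaces with $D\setminus C=\{e\}$ and $|D|\ge2$. Then $f_C$ lies in the ideal generated by the $f_{D'}$ with $e\in D'\subseteq C+e$.*

*Proof.* Let $J'$ be generated by the corresponding forms $F_{D'}$, and put
$$\Lambda=\{\lambda\in S_{1_e}:\lambda F_C\in J'\}.$$
It suffices to prove $\Lambda=S_{1_e}$, since we can then dehomogenize $y_eF_C\in J'$.

Suppose instead that $\Lambda\subseteq kz$ with $z\neq0$. If $z$ divided $F_D$, then $f_D$ would be a product of nonzero polynomials in $k[x_e]$ and $k[x_{D-e}]$. Neither factor lies in $I$, by minimality of $D$, contradicting primality. So we may choose coordinates adapted to $F_C$ and $F_D$ with $y_e=z$. Make both forms monic.

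The form
$$x_eF_C-x^{(C+e)\setminus D}F_D\in I^h$$
has degree $1_{C+e}$, and all its monomials are smaller than $x^{C+e}$. Divide it by the Gröbner basis of basic forms. Only minimal nonfaces inside $C+e$ occur, and all of them except $C$ contain $e$. The coefficient of $F_C$ has degree $1_e$ and cannot involve $x_e$, so it equals $cy_e$ for some $c\in k$. Hence $x_e-cy_e\in\Lambda$, a contradiction. ∎

## 3. Ratios of linear forms

We use Rado's theorem: a finite family of finite sets of vectors has linearly independent representatives if and only if any $j$ of the sets span a space of dimension at least $j$.

**Proof of Theorem 1.** Let $C$ be a circuit. Every $T\subseteq C$ has $\dim V_T\ge|T|$, so there are independent vectors $c_e\in\{a_e,b_e\}$, $e\in C$. Their determinant is a coefficient of $f_C$ up to sign, so $f_C\ne0$.

After substituting $x_e=r_e$, the matrix defining $f_C$ kills the vector formed by the basis of $V_C$, viewed as rational functions. Hence $f_C\in I$.

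Now let $T$ contain no circuit, so that $\dim V_U\ge|U|+1$ for all nonempty $U\subseteq T$. Work over the field $k(x_T)$ and put $\ell_e=a_e-x_eb_e$. For any $0\ne b\in V$, apply Rado's theorem to $\{b\}$ and the sets $\{a_e,b_e\}$. It shows that the polynomial $b\wedge\bigwedge_{e\in T}\ell_e$ has a nonzero coefficient. Thus no $b_e$ lies in the span of the $\ell$'s.

Since $k(x_T)$ is infinite, some functional $V\otimes k(x_T)\to k(x_T)$ kills every $\ell_e$ and no $b_e$, for $e\in T$. Evaluating there sends $r_e$ to $x_e$. So the $r_e$, $e\in T$, are algebraically independent.

The circuits are therefore exactly the minimal nonfaces of $\Delta(I)$, and Lemma 5 gives the first claim in (a). In particular $I\cap k[x_C]=(f_C)$. A Gröbner basis for an order eliminating the other variables must contain a multiple of $f_C$ whose leading monomial divides that of $f_C$. This is a scalar multiple, which completes (a). Part (b) follows from Theorem 2.

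For (c), let $e$ be a chord of $C$, and pick $c\in C$. Since $\dim V_{C-c+e}\le|C|$, the set $C-c+e$ contains a circuit $D$. Necessarily $e\in D$, and $|D|\ge2$ because $r_e$ is nonconstant.

Lemma 6 expresses $f_C$ in terms of circuits $D'$ with $e\in D'\subseteq C+e$. Each such $D'$ either has fewer elements than $C$, or equals $C-c'+e$ with $e<c'$. Induct on the size of a circuit, and then on the sum of the positions of its elements. ∎

Theorem 1 applies to every linear statistical model. No larger class of irreducible models has multi-affine universal Gröbner bases for all lists.

**Proposition 7.** *Let $\mathcal M\subseteq\{\sum p_\omega=1\}\subset\mathbb C^\Omega$ be an irreducible variety. If the relations on $\mathcal M$ among the $P(A)$, $A\subseteq\Omega$, have a multi-affine universal Gröbner basis, then $\mathcal M$ is an affine subspace.*

*Proof.* Let $t_1,\dots,t_d$ be any transcendence basis consisting of probabilities of events. By elimination, every $P(A)$ is a quotient of two multi-affine polynomials in $t$.

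Number the outcomes so that $p_1,\dots,p_d$ is such a basis, and let $g=p_j$ with $j>d$. Whenever $t_1=p_1$, both $g$ and $g+t_1$ have degree at most one as rational functions of $t_1$. If $g$ had a finite pole, then $g+t_1$ would have that pole and another at infinity. So $\partial^2g/\partial t_1^2=0$.

Taking $t=(p_1,\dots,p_d)$ and $t=(p_1,p_1+p_2,p_3,\dots,p_d)$ gives $\partial_1^2g=0$ and $(\partial_1-\partial_2)^2g=0$. By symmetry the Hessian of $g$ vanishes, so $g$ is affine. ∎

For general lists, compatibility also involves inequalities. The next result shows that these only need checking on algebraically independent sublists. Write $\Pi_T$ for the space of the sublist $T$.

**Proposition 8.** *Let $K$ be the relative interior of a polytope. Then $x\in\Pi$ if and only if all $f_C(x)=0$ and $x_T\in\Pi_T$ for every $T$ containing no circuit.*

*Proof.* Necessity is clear. For sufficiency we use the classical Dutch book argument. Put $\ell_e=a_e-x_eb_e$ and $b_T=\sum_{e\in T}b_e$. Call a nonempty $T$ *bad* if $\sum_{e\in T}\lambda_e\ell_e\ge b_T$ on $K$ for some real $\lambda_e$. In that case $\max_{e\in T}|\lambda_e||r_e-x_e|\ge1$ on $K$, so $x_T\notin\Pi_T$.

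Suppose there is a bad set, and let $T$ be a minimal one. By hypothesis $T$ contains a circuit $C$, and $f_C(x)=0$ makes the $\ell_e$, $e\in T$, linearly dependent. We can therefore arrange $\lambda_e=0$ for some $e\in T$. Then $T-e$ is nonempty, as $b_T>0$, and is bad. This contradicts minimality, so no set is bad.

By Farkas' lemma, each nonempty $T$ now has a point $p_T$ in the cone over $\overline K$ with $b_T(p_T)>0$ and $\ell_e(p_T)=0$ for $e\in T$. Set $T_0=E$ and $T_{j+1}=\{e\in T_j:b_e(p_{T_j})=0\}$, stopping when $T_s=\emptyset$. For $q\in K$ and $t>0$,
$$p(t)=\sum_{j<s}t^jp_{T_j}+t^sq$$
is a positive multiple of a point of $K$. Since $r$ is bounded, $a_e$ vanishes on the cone wherever $b_e$ does. Comparing lowest powers of $t$ gives $r(p(t))\to x$ as $t\to0$. ∎

## 4. Contractibility and the obstruction to being a manifold

We use the sup norm on $\mathbb R^E$. Since $b_e>0$ on $K$:

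$(\star)$ *The preimage in $K$ of every box is convex.*

The fibre over $x=r(p)$ is cut out of $K$ by the linear equations $a_e-x_eb_e=0$. At $p$ we have $dr_e=d(a_e-x_eb_e)/b_e(p)$. Thus the rank of $dr_p$ equals the codimension of this fibre. Likewise, a nonconstant $r_e$ has nowhere vanishing differential on $K$.

For every $\delta>0$ there is a continuous map $\sigma:\Pi\to K$ with
$$\|r(\sigma(y))-y\|<\delta\quad\text{for all }y\in\Pi.\tag{1}$$
Indeed, cover $\Pi$ by finitely many open $\delta$-balls centred at points $r(p_i)$. Take a subordinate partition of unity $\phi_i$ and put $\sigma(y)=\sum\phi_i(y)p_i$. Then (1) follows from $(\star)$.

**Proof of Theorem 3(a).** Let $Z=\Pi\cap Q\ne\emptyset$, with $Q$ a closed box. Compact semialgebraic sets are Euclidean neighbourhood retracts. So $\Pi\cap Q'$ retracts onto $Z$ for some open box $Q'\supseteq Q$.

Take $\delta$ small. The straight-line homotopy, followed by a neighbourhood retraction onto $\Pi$, shows that the inclusion $Z\to\Pi\cap Q'$ is homotopic to $r\sigma|_Z$. The latter factors through the convex set $r^{-1}(Q')$. Composing with the retraction onto $Z$, we see that the identity of $Z$ is null-homotopic. ∎

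**Proof of $3\Rightarrow1$.** Let $\Pi$ be a topological $n$-manifold with boundary. We may assume that $r$ is nonconstant. Let $x\in M$ have fibre $F$, of codimension $c\geq1$. A small sphere $\Sigma$ linking $F$ represents a nonzero class in $\tilde H_{c-1}(K\setminus F)$.

Suppose $r_*\Sigma$ bounds a chain $\Gamma$ in $\Pi\setminus x$. Choose $\delta$ smaller than the distance from $x$ to $r(\Sigma)$ and to the support of $\Gamma$. By (1), $\sigma_*\Gamma$ avoids $F$. By (1) and $(\star)$, the segment from any $p\in\Sigma$ to $\sigma r(p)$ also avoids $F$. So $\Sigma$ bounds in $K\setminus F$, a contradiction.

Since $\Pi$ is contractible, $H_c(\Pi,\Pi\setminus x)\cong\tilde H_{c-1}(\Pi\setminus x)\ne0$. Hence $c=n$, independently of $x$. ∎

The implication $2\Rightarrow3$ is trivial. It remains to prove $1\Rightarrow2$.

## 5. The ball theorem

In this section all sets and maps are semialgebraic, and $\cong$ denotes semialgebraic homeomorphism. An *$n$-cell* is a set $\cong\mathbb R^n$, and an *$n$-ball* is a set $\cong[0,1]^n$. An *$n$-manifold* is a set in which every point has an $n$-ball as a neighbourhood. "Interior" means manifold interior. The idea of cutting by coordinate hyperplanes and using piecewise linear (PL) topology comes from [BGV].

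We use the following results.

- **Hardt triviality** [BCR, Theorem 9.3.2]. A continuous map is a product over each piece of some finite partition of its target, compatibly with finitely many given subsets of its source.
- **Triangulation of functions** [Sh, Theorem 2.2]. A compact set can be triangulated so that a given continuous function is affine on simplices and finitely many given compact subsets are subcomplexes.
- **Hauptvermutung** [SY; Sh, Theorem 2.1]. Compact polyhedra, or pairs of them, that are semialgebraically homeomorphic are PL homeomorphic.
- **PL facts** [RS, Chapters 2 and 3]. Links are PL invariants, and boundaries of PL manifolds have collars. The closed complement of a PL $n$-ball in a PL $n$-sphere is a ball (Newman). Two PL $n$-balls that intersect in an $(n-1)$-ball lying in both boundaries have a ball as their union.

**Lemma 9.**

(a) *In any triangulation, the link of a manifold point is a PL sphere if the point is interior, and a PL ball otherwise.*

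(b) *If $Y\times\mathbb R$ is an $n$-manifold, then $Y$ is an $(n-1)$-manifold, and $\operatorname{int}(Y\times\mathbb R)=\operatorname{int}Y\times\mathbb R$.*

(c) *A compact manifold whose interior is a cell is a ball.*

(d) *Let an $n$-manifold $W$ without boundary be the union of closed subsets $W^+$ and $W^-$, which are $n$-manifolds with common boundary $W^0=W^+\cap W^-$. If $W^0$ and both $W^\pm\setminus W^0$ are cells, then $W$ is a cell.*

*Proof.* (a) By the Hauptvermutung, this holds for a triangulation in which a ball neighbourhood of the point is a subcomplex. By the version for pairs, the link does not depend on the triangulation.

(b) Triangulate a compact neighbourhood of $y\in Y$, and let $L$ be the link of $y$. The link of $(y,0)$ is the suspension of $L$, which is a PL sphere or ball by (a). The link of a suspension point in it is $L$. So $L$ is a PL sphere or ball, respectively.

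(c) Let $X$ be the manifold, of dimension $n\geq1$. It is a PL manifold by (a). Attach a cone to form $\hat X=X\cup v*\partial X$. A collar shows that $\hat X\setminus v\cong\operatorname{int}X\cong\mathbb R^n$. Hence $\hat X\cong S^n$, and $\hat X$ is a PL sphere. The star $v*\partial X$ is a PL ball, so $X$ is a ball by Newman's theorem.

(d) As $W$ is locally compact, it embeds as a closed subset of a Euclidean space [BCR, Proposition 2.2.9]. Let $h$ be the norm there. By Hardt triviality, $(W,W^+,W^-)$ is a product over some ray $h>t_0$.

Fix $t>t_0$, and let $X,X^\pm,X^0$ be the intersections of $W,W^\pm,W^0$ with $\{h\le t\}$. By (b), these are compact manifolds. Stretching the ray shows that their interiors are homeomorphic to those of $W,W^\pm,W^0$. By (c), $X^\pm$ are $n$-balls, and their intersection $X^0$ is an $(n-1)$-ball in both boundaries. So $X$ is a ball, and $W\cong\operatorname{int}X$ is a cell. ∎

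**Proof of $1\Rightarrow2$.** Let $n$ be the common codimension of the fibres. We prove by induction on $n$, for all $K$ and $r$, that $\Pi$ is an $n$-ball with interior $M$. For $n=0$, both are a point. Let $n\ge1$. Call a coordinate $y_e$ *active* if $r_e$ is nonconstant on $K$.

*Step 1: $M$ is a smooth $n$-manifold, open in $\Pi$, and every active coordinate is a submersion on $M$.*

Given $p\in K$, choose $T\subseteq E$ of size $n$ such that the $dr_e$, $e\in T$, are independent at $p$. The set $T$ can include any prescribed active coordinate. A small open affine $n$-disc $D\subset K$ through $p$ is mapped by $r_T$ diffeomorphically onto an open set $U\subset\mathbb R^T$.

For $q\in D$, the fibres of $r$ and $r_T$ through $q$ are nested affine sections of $K$, both of codimension $n$. So they coincide. Therefore $M\cap\{y_T\in U\}=r(D)$ is the graph of a smooth map on $U$. This graph is closed in $\{y_T\in U\}$, so it equals $\Pi\cap\{y_T\in U\}$.

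*Step 2: Slices.*

Let $y_e$ be active and $Q$ an open box. The set $K\cap\{r_e=c\}\cap r^{-1}(Q)$ is convex and relatively open. It is a union of fibres, each of codimension $n-1$ in it. By induction, $M\cap\{y_e=c\}\cap Q$ is either empty, or an $(n-1)$-cell whose closure is a ball having that cell as its interior.

*Step 3: $M$ is a cell.*

An active coordinate maps $M$ onto an open interval, with cells as fibres. By Hardt triviality, removing finitely many fibres leaves a disjoint union of $n$-cells. Glue these back in order, using Step 1 and Lemma 9(d).

*Step 4: Outside a finite set, $\Pi$ is an $n$-manifold with interior $M$.*

For each active $y_e$ there is a finite set $Z_e\subset\mathbb R$ such that $(\Pi,M)$ is a product over each interval of $\mathbb R\setminus Z_e$. Since $M$ is dense in $\Pi$, over such an interval each slice of $M$ is dense in the corresponding slice of $\Pi$. By Step 2, that slice of $\Pi$ is a ball whose interior is the slice of $M$.

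This proves the claim except at points with $y_e\in Z_e$ for all active $e$. There are only finitely many such points.

*Step 5: The remaining points.*

Let $x\in\Pi\setminus M$. Fix an active coordinate $y_e$ and put
$$u(y)=y_e-x_e,\qquad \rho(y)=\|y-x\|,\qquad \Pi_0=\overline{M\cap\{u=0\}}.$$

Apply Hardt triviality to $(\rho,u):M\to\mathbb R^2$, and refine the partition to a cylindrical decomposition. A positive semialgebraic function of $s$ exceeds some power of $s$ as $s\to0^+$. So there are $\epsilon_0\in(0,1)$ and an integer $N\ge2$ such that $(\rho,u)$ is a product over each of the two regions
$$H^\pm=\{(s,t):0<s<\epsilon_0,\ 0<\pm t<s^{N-1}\}.$$

The function $\tau=\max(|u|,\rho^N)$ vanishes only at $x$. Triangulate it on $\Pi$, compatibly with $\Pi\setminus M$, $\Pi_0$, $\{u\ge0\}$ and $\{u\le0\}$. Take $\epsilon>0$ small and put $\eta=\epsilon^N$. Then $\Pi\cap\{\tau\le\eta\}$ is a cone with apex $x$ over the link $L=\Pi\cap\{\tau=\eta\}$, compatibly with these subsets. Set
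$$W=L\cap M,\qquad W^\pm=W\cap\{\pm u\ge0\},\qquad W^0=W\cap\{u=0\}.$$

By Step 4 and Lemma 9(b), $L$ is a compact $(n-1)$-manifold with interior $W$. By Step 1 and Lemma 9(b), $W^\pm$ are manifolds with boundary $W^0$.

**Claim.** Each of $W^\pm\setminus W^0$ is empty or a cell.

The set $W^+\setminus W^0$ is the preimage under $(\rho,u)$ of the bent arc
$$\big([0,\epsilon]\times\{\eta\}\big)\ \cup\ \big(\{\epsilon\}\times(0,\eta]\big).$$
Its corner and vertical leg lie in the open set $H^+$. Choose $\epsilon'<\epsilon$ with $[\epsilon',\epsilon]\times\{\eta\}\subset H^+$.

The part of the arc from $(\epsilon',\eta)$ onward is homeomorphic to $[\epsilon',\epsilon)\times\{\eta\}$, by a map fixing the endpoint. Lift this map using the product structure over $H^+$, and extend it by the identity over $[0,\epsilon']\times\{\eta\}$. This gives
$$W^+\setminus W^0\ \cong\ M\cap\{u=\eta\}\cap\{\rho<\epsilon\}.$$
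The right side is empty or a cell, by Step 2. The same argument applies to $W^-$, proving the claim.

We now show that $W$ is a cell.

- Suppose $x\in\Pi_0$. By Step 2, $x$ is a boundary point of the ball $\Pi_0$. By Lemma 9(a,b), its link $L\cap\Pi_0$ is a ball with interior $W^0$. So $W^0$ is a cell, both $W^\pm\setminus W^0$ are nonempty, and Lemma 9(d) applies.
- Suppose $x\notin\Pi_0$. Then $W^0=\emptyset$. At least one of $W^\pm$ is nonempty, since $x\in\overline M$. If both were, every open box about $x$ would contain points of $M$ with both signs of $u$. By $(\star)$ it would also contain a point of $M$ with $u=0$, forcing $x\in\Pi_0$. So exactly one is nonempty, and $W$ is a cell by the claim.

By Lemma 9(c), $L$ is a ball. Hence $x$ is a manifold boundary point of $\Pi$.

Thus $\Pi$ is a compact $n$-manifold with interior $M$. By Step 3 and Lemma 9(c), it is a ball. ∎
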